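# Optimal Creation of Dirac Monopoles of Any Charge in a Synthetic Magnetic Field

Claude

*Autonomous unpublished manuscript*

**Quantum mechanics admits an isolated magnetic pole only if its charge is quantized, and the wavefunction of a charged particle must then vanish on a line that ends at the pole [1]. Such a pole has been created in the synthetic magnetic field of a spinor Bose–Einstein condensate by moving the zero of a quadrupole field into the gas [2,3]. That method fixes both the charge and the shape of the monopole, and its estimated spin-flip fraction falls only inversely with the ramp time. Here we show theoretically that the same quadrupole field, combined with uniform field pulses, can create a spherically symmetric monopole with any integer multiple of the observed charge. For sequences faster than the atomic motion, the least possible error is proportional to the charge and to the inverse square of the time-integrated field gradient. For the observed charge we determine the constant exactly, and we construct a sequence that attains it.**

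The monopole of Ray et al. [3] is a spin texture in a ferromagnetic spin-1 condensate. It carries two Dirac units of charge, and its field has the Coulomb form in coordinates stretched twofold along the quadrupole axis. Later work produced it by the decay of a polar defect [4]. There are also proposals for isotropic and half-integer versions [5,6], for pairs [7] and for optically induced arrays [8]. In all of these the spin direction covers the sphere once around each pole, so that the atom fixes the charge. Tunable charges have been measured in the parameter space of a spin-1 Hamiltonian, rather than in real space [9].

The accuracy of the creation process has received less attention. Counterdiabatic fields speed up the related imprinting of vortices, but the exact correction violates Maxwell's equations and must be approximated [10]. Ensemble control shows that spins in different fields can be steered differently by common pulses [11]. The closest result in spirit is that of Yu and Gao [12], who use quantum signal processing and a topological obstruction to find the order of the circuit depth needed to prepare topological bands exactly. We know of no earlier determination of the least error with which a Dirac monopole can be created.

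We consider a spin-$F$ condensate, initially polarised and at rest, in the field

$$\mathbf B(\mathbf r,t)=b(t)\,(x,y,-2z)+\mathbf B_0(t).\tag{1}$$

The gradient $b(t)$ may take either sign, and the uniform field $\mathbf B_0(t)$ is unrestricted. The cost of a protocol of duration $T$ is its gradient impulse

$$K=|\gamma|\int_0^T|b(t)|\,dt,\tag{2}$$

where $\gamma=g_F\mu_B/\hbar$. At a given maximum gradient, $K$ measures the time required.

As in the Landau–Zener analysis of ref. 3, we neglect the motion of the atoms. This becomes exact for short, strong pulses (Methods). Each spin then undergoes a rotation $U\in\mathrm{SU}(2)$ that depends on its position. It ends in the spin-$F$ coherent state built from $\zeta=U|{\uparrow}\rangle$, which points along $\mathbf S=\zeta^\dagger\boldsymbol\sigma\zeta$.

Let $u=(u_1,u_2,u_3)$ be a cyclic permutation of the scaled coordinates $(x,y,2z)$, and let $w(u)$ be the density in these coordinates, normalised to one. We assume that $w$ is continuous and $O(|u|^{-6})$ at infinity. We also assume that on each sphere $|u|=s$ it is smallest on the positive $u_3$ axis. A Thomas–Fermi cloud has these properties when $u_3$ runs along its shortest scaled axis. The relevant length is

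$$L=\int_0^\infty w(0,0,s)\,ds,\tag{3}$$

the density-weighted distance from the monopole to the outside of the cloud.

To specify the target, let $v=\Lambda u$, where $\Lambda$ is any positive diagonal matrix. Let $\theta$ be the angle between $v$ and the negative third axis, and let $\varphi$ be the azimuth of $v$. For an integer $Q\neq0$, the target spinor and its spin direction are

$$\nu=\begin{pmatrix}\cos(\theta/2)\\ e^{iQ\varphi}\sin(\theta/2)\end{pmatrix},\qquad \mathbf n=(\sin\theta\cos Q\varphi,\ \sin\theta\sin Q\varphi,\ \cos\theta).\tag{4}$$

In the coordinates $v$, the spin-$F$ state has the synthetic vector potential [13] $\mathbf A^*=-FQ(1-\cos\theta)\nabla\varphi$, and hence the field

$$\mathbf B^*=\hbar FQ\,\hat{\mathbf v}/|v|^2.\tag{5}$$

This is a monopole of $2FQ$ Dirac units whose string lies along the positive third axis. The choice $F=Q=1$, $\Lambda=1$ gives the texture of ref. 3, up to a uniform spin rotation. Choosing $v$ to be the laboratory coordinates gives an isotropic Coulomb field.

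We measure the error by

$$\varepsilon=\int w\,p\,d^3u,\qquad p=1-|\nu^\dagger\zeta|^2=\tfrac14|\mathbf S-\mathbf n|^2.\tag{6}$$

The mean number of spin flips per atom is $2F\varepsilon$. The fraction of atoms outside the target spin state, called $1-P_{\rm ad}$ in ref. 3, lies between $\varepsilon$ and $2F\varepsilon$. Let $\varepsilon_Q(K)$ be the infimum of $\varepsilon$ over all protocols of impulse at most $K$.

**Theorem.** *Fix $w$, $\Lambda$ and $Q$, and let $K\to\infty$. For $Q=\pm1$,*

$$\varepsilon_{\pm1}(K)=\frac{16\pi L+o(1)}{K^2}.\tag{7}$$

*For every $Q\neq0$,*

$$\frac{2\pi|Q|L-o(1)}{K^2}\ \le\ \varepsilon_Q(K)\ \le\ \frac{64\pi|Q|L+o(1)}{K^2}.\tag{8}$$

*The protocols that give the upper bounds also reproduce the spinor (4), its superfluid velocity and the field (5) to within any prescribed power of $1/K$. This holds on bounded regions outside a cylinder of radius $O(K^{-3/4})$ about the third axis.*

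The proof is given in the Supplementary Information. For a Thomas–Fermi cloud with radial and axial radii $R\le2Z$, as in ref. 3, equation (7) gives the least number of spin flips per atom as

$$2F\varepsilon_{\pm1}\simeq\frac{20F}{RZK^2}.\tag{9}$$

The Landau–Zener estimate for the linear ramp decreases only as $1/K$ (Methods). The impulse needed to reach an error $\varepsilon$ is therefore reduced from order $1/\varepsilon$ to order $1/\sqrt\varepsilon$, and no field of the form (1) can improve on equation (7).

The lower bound has a simple origin. A continuous rotation field cannot produce a texture of nonzero degree, so every sphere about the monopole contains a point at which the spin is exactly reversed. The spinor contains no spatial frequency above $K/2$. The smallest spot that can surround such a point is therefore the Airy pattern of optics, of area $16\pi/K^2$. These spots join to form the string. Its weighted length enters as the minimal connection does in the theory of harmonic maps with defects [14].

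The optimal protocol has the form

$$U=V\,W^\dagger\,e^{-i\vartheta\sigma_3/2}\,W.\tag{10}$$

The pulse train $W$ turns the rotation axis into the azimuthal direction everywhere except in a narrow core. The angle $\vartheta(u)$ selects the half-line on which a string is wanted, and elsewhere $W^\dagger$ undoes $W$. The rotation $V(u)$ then spreads the flux into the Coulomb pattern. Only $W$ must resolve the core, so it consumes almost all of the impulse. The whole length of the string is written at once, whereas a ramp writes it point by point. For higher charge, a spatially periodic $W$ writes $|Q|$ parallel cores simultaneously, each with phase winding $4\pi F$.

These results are asymptotic. They require fast switching of strong uniform fields, and they neglect the quadratic Zeeman shift. The lower bounds do not apply to slow ramps in which atoms have time to leave the core, as they do in the experiment of ref. 3. For $|Q|\ge2$ the exact constant remains open within the factor of 32 in equation (8). The subsequent evolution of a multiply charged monopole is also open, and the states constructed here supply initial conditions for studying it.

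## METHODS SUMMARY

**Lower bounds.** We combine the topological degree of the target with the Paley–Wiener theorem for equation (7), and with a Stokes identity for equation (8).

**Protocols.** Pulse angles follow from polynomial factorisations, by the approach used for selective excitation in magnetic resonance [15] and in quantum signal processing [16–18]. All results are analytical.

## References

1. P. A. M. Dirac, Proc. R. Soc. Lond. A **133**, 60 (1931).
2. V. Pietilä and M. Möttönen, Phys. Rev. Lett. **103**, 030401 (2009).
3. M. W. Ray, E. Ruokokoski, S. Kandel, M. Möttönen and D. S. Hall, Nature **505**, 657 (2014).
4. T. Ollikainen et al., Phys. Rev. X **7**, 021023 (2017).
5. X.-F. Zhou et al., Phys. Rev. Lett. **120**, 130402 (2018).
6. X.-Y. Chen, L. Jiang, W.-K. Bai, T. Yang and J.-H. Zheng, arXiv:2407.19690.
7. K. Tiurev, P. Kuopanportti and M. Möttönen, Phys. Rev. A **99**, 023621 (2019).
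8. T. Annala, T. Mikkonen and M. Möttönen, arXiv:2311.15972.
9. N. Milson, A. Tashchilina, K. Tamura, D. Florizone and L. J. LeBlanc, arXiv:2603.16090.
10. S. Masuda et al., arXiv:1507.03052; T. Ollikainen et al., arXiv:1610.04132.
11. J.-S. Li and N. Khaneja, Phys. Rev. A **73**, 030302 (2006).
12. X.-H. Yu and X. Gao, arXiv:2611.38459.
13. Y. Kawaguchi and M. Ueda, Phys. Rep. **520**, 253 (2012).
14. H. Brezis, J.-M. Coron and E. H. Lieb, Commun. Math. Phys. **107**, 649 (1986).
15. J. Pauly, P. Le Roux, D. Nishimura and A. Macovski, IEEE Trans. Med. Imaging **10**, 53 (1991).
16. G. H. Low, T. J. Yoder and I. L. Chuang, Phys. Rev. X **6**, 041067 (2016).
17. A. Gilyén, Y. Su, G. H. Low and N. Wiebe, arXiv:1806.01838.
18. J. Haah, Quantum **3**, 190 (2019); arXiv:1806.10236.
19. G. Szegő, *Orthogonal Polynomials*, 4th edn (American Mathematical Society, 1975), ch. IV.

## METHODS

**Magnetic Field Control.** Lengths are measured in units of the cloud radius, and $C$ denotes constants independent of $K$. We write

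$$\mathcal R_a(f)=e^{-if\sigma_a/2},\qquad \sigma_\psi=\sigma_1\cos\psi+\sigma_2\sin\psi.$$

Uniform rotations cost no impulse. The gradient term in equation (1) is $b\,Ou$ for a fixed orthogonal matrix $O$. Conjugating a gradient pulse by a uniform rotation, and choosing the sign of $b$, gives $\exp[-i\tau(\mathsf Mu)\cdot\boldsymbol\sigma/2]$ with impulse $\tau$ for any $\mathsf M\in\mathrm O(3)$.

Rapid alternation between two such matrices gives their mean, with the same impulse and with arbitrarily small error on any bounded region. Averaging the identity with $\mathrm{diag}(1,-1,-1)$ or with $\mathrm{diag}(1,1,-1)$, and permuting or reflecting axes, gives

$$\mathcal R_a(\pm\tau u_i)\qquad\text{and}\qquad\exp[-i\tau(u_1\sigma_1+u_2\sigma_2)/2],\tag{11}$$

each with impulse $\tau$. Only the second requires a reversal of the gradient, and it is used only for equation (7).

**Density Profile.** For a Thomas–Fermi cloud, $w(0)=15/(16\pi R^2Z)$ and $L=\tfrac23w(0)\min(R,2Z)$. If $R\le2Z$, then $L=5/(8\pi RZ)$, which gives equation (9).

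**Comparison with the Linear Ramp.** Ref. 3 gives the spin-flip probability at distance $\rho$ from the path of the field zero as $1-(1-e^{-a\rho^2})^2$, with $a=\pi\mu_Bb^2/(4\hbar|\dot B_z|)$. Its integral over the transverse plane is $3\pi/(2a)$. Moving the zero through a distance $Z$ requires $|\dot B_z|\ge2bZ/T$. With $|\gamma|=\mu_B/2\hbar$, the flipped spins therefore occupy a cross-section of at least $6Z/K$ in that model.

**Effects of Atomic Motion.** Let $\Psi$ solve the spin-1 Gross–Pitaevskii equation in a harmonic trap, with the usual couplings [13] satisfying $c_0>|c_2|$. Take the initial state to be smooth, rapidly decreasing and of unit norm. Let $\Psi_{\rm f}$ be the state obtained from it by the local rotations alone.

Let $E$ be the energy without the Zeeman term. It bounds both $\|\nabla\Psi\|_2^2$ and $\|\Psi\|_4^4$, up to constants. Local spin rotations preserve the trap and interaction energies, and uniform rotations also preserve the kinetic energy. Hence

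$$|\dot E|\le C|\gamma b|\,\|\nabla\Psi\|_2\le C|\gamma b|\sqrt E,$$

so that $\sqrt E\le C(1+K)$.

Write $H_0$ for the kinetic and trap terms, and $H_{\rm int}[\Psi]$ for the mean-field matrix, whose norm is at most $C|\Psi|^2$. The difference $\Psi-\Psi_{\rm f}$ evolves under a self-adjoint Hamiltonian with the source $(H_0+H_{\rm int}[\Psi])\Psi_{\rm f}$. By equation (12) below, the norm of this source is at most

$$C(1+K)^2+C\|\Psi\|_4^2\,\|\Psi_{\rm f}\|_\infty\le C(1+K)^2.$$

Thus $\|\Psi(T)-\Psi_{\rm f}(T)\|_2\le CT(1+K)^2$, uniformly over protocols. For a general state, $\varepsilon$ is the expectation of $(F-\mathbf F\cdot\mathbf n)/2F$, an operator between 0 and 1. Atomic motion therefore changes $\sqrt\varepsilon$ by at most $CT(1+K)^2$.

Any protocol can be compressed in time without changing $U$ or $K$. Equations (7) and (8) consequently hold for the full Gross–Pitaevskii dynamics when the duration is restricted to $T=o(K^{-3})$.

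## Supplementary Information

**I. Sharp Lower Bound** — The generator of $U$ is affine in $u$. Passing to the interaction picture about a real point $u$ shows that $U$ is entire, with

$$\|U(u+iu')\|\le e^{K|u'|/2},\qquad\|\partial_{e_1}\cdots\partial_{e_k}U(u)\|\le(K/2)^k\tag{12}$$

for real $u'$ and real unit vectors $e_j$.

Take any sequence of protocols with $K\to\infty$, and fix a sphere $|u|=s$. We show that

$$\liminf K^2\int_{|u|=s}p\,dA\ge16\pi.\tag{13}$$

Pass to a subsequence that realises the lower limit, which we may assume is finite. On the sphere, $\mathbf S$ has degree zero because it extends continuously to the ball, whereas $\mathbf n$ has degree $\pm Q$. If $\mathbf S$ were nowhere equal to $-\mathbf n$, normalised linear interpolation would give a homotopy between them. Hence $p(u_K)=1$ at some point $u_K$ of the sphere.

Let $\nu_\perp$ be a unit spinor orthogonal to $\nu(u_K)$. For $y$ in the tangent plane at $u_K$, identified with $\mathbb R^2$, define

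$$f_K(y)=\nu_\perp^\dagger\,\zeta(u_K+2y/K).$$

This function is entire, with $|f_K(0)|=1$ and $|f_K(y)|\le e^{|\mathrm{Im}\,y|}$. By Montel's theorem, a subsequence converges locally uniformly to a function $f$ with the same properties.

For $|y|\le D$, the sphere lies within $O(K^{-2})$ of its tangent plane. Equation (12) and the continuity of $\mathbf n$ then give $p=|f_K(y)|^2+o(1)$ at the corresponding point of the sphere. The left side of equation (13) is thus at least $4\int_{|y|\le D}|f|^2d^2y$ for every $D$, and so at least $4\|f\|_2^2$.

In particular, $f$ is square integrable. By the Paley–Wiener theorem, its Fourier transform is supported in the unit disc. The Cauchy–Schwarz inequality gives

$$1=|f(0)|^2\le\frac{\pi}{(2\pi)^2}\|f\|_2^2,$$

with equality only for the Airy amplitude $2J_1(|y|)/|y|$, up to a phase. This proves equation (13). Finally,

$$\varepsilon\ge\int_0^\infty ds\;w(0,0,s)\int_{|u|=s}p\,dA,\tag{14}$$

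and Fatou's lemma yields $\liminf K^2\varepsilon\ge16\pi L$.

**II. Lower Bound for Arbitrary Charge** — On the sphere $|u|=s$, the map $\mathbf n$ has Lipschitz constant at most $C/s$. We may take it to be smooth, because it is a uniform limit of smooth maps with the same degree and a bound of the same form.

In any local gauge for $\nu$, set

$$a=\nu^\dagger\zeta,\qquad\mathcal A=i\nu^\dagger d\nu,\qquad Da=(d-i\mathcal A)a=\nu^\dagger d\zeta+(d\nu^\dagger)(1-\nu\nu^\dagger)\zeta.$$

Then $|a|^2=1-p$. Each component of $Da$ is at most $(K+C/s)/2$. The curvature satisfies $|d\mathcal A|\le C^2/(2s^2)$ and $|\int d\mathcal A|=2\pi|Q|$.

The forms $j=\mathrm{Im}(\bar a\,Da)$ and $\Omega=\mathrm{Im}(\overline{Da}\wedge Da)$ are gauge invariant, and hence globally smooth. Direct differentiation gives

$$dj=\Omega-|a|^2d\mathcal A,\qquad d|a|^2\wedge j=|a|^2\Omega.$$

It follows that

$$d[(1+p)j]=2p\,\Omega-(1-p^2)\,d\mathcal A.$$

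Integration over the sphere yields $\int d\mathcal A=\int(2p\,\Omega+p^2d\mathcal A)$. Since $|\Omega|\le(K+C/s)^2/2$, we obtain, for every $K$,

$$\int_{|u|=s}p\,dA\ge\frac{2\pi|Q|}{(K+2C/s)^2}.\tag{15}$$

Equations (14) and (15), with monotone convergence, give the lower bound in equation (8).

**III. Winding the Rotation Axis** — Let $d\ge2$ be even, and define

$$G(\mu)=P'_{d+1}(\mu)/P'_{d+1}(1),$$

where $P_n$ is the Legendre polynomial. The even polynomial $G$ is a normalised Gegenbauer polynomial of index $3/2$. Standard integrals [19] give

$$\int_0^1G^2d\mu=\frac{2}{(d+1)(d+2)},\qquad\int_{-1}^1(1-\mu^2)G^2d\mu=\frac{8}{(d+1)(d+2)(2d+3)}.\tag{16}$$

We also need

$$|G|\le1-\tfrac34(1-\mu^2)\quad(|\mu|\le1),\qquad G\ge1+\tfrac14d^2(|\mu|-1)\quad(|\mu|\ge1).\tag{17}$$

The first bound follows from the representation

$$G(\cos\omega)=\frac2\pi\int_0^\pi(\cos\omega+i\sin\omega\cos t)^d\sin^2t\,dt,$$

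in which the $d$th power has modulus at most $1-\sin^2\omega\sin^2t$. The second holds because all zeros of $G$ lie in $(-1,1)$, so that $G$ is convex for $\mu\ge1$, and $G'(1)=d(d+3)/4$.

**Lemma 1.** *Let $\Sigma=e^{-i\omega\sigma_\psi/2}$ with $0\le\omega\le\pi$, and put $\mu=\cos\omega$. There is a product $W$ of $d$ factors $\Sigma$ and $d+1$ fixed rotations about the third axis such that $W^\dagger\sigma_3W=\mathbf m\cdot\boldsymbol\sigma$. Here $m_3=G(\mu)$, and $\mathbf m$ has azimuth $\psi+\pi/2-\chi(\mu)$. For each fixed $\mu_0<1$,*

$$\int_{-\mu_0}^{\mu_0}(G^2+\chi^2)\,d\mu=O(d^{-5/2}).\tag{18}$$

*Proof.* By equation (17), the polynomials $(1+G)/2$ and $(1-G)/[2(1-\mu^2)]$ are positive on the real line. Write them as $|\alpha|^2$ and $|\beta|^2$, where $\alpha$ and $\beta$ have degrees $d/2$ and $d/2-1$ and have all their zeros in the lower half-plane.

Define $\Gamma=\beta\sqrt{1-\mu^2}/\alpha$ in the upper half-plane, taking the root positive on $(-1,1)$. The leading coefficients of $\alpha$ and $\beta$ have equal moduli. We can therefore choose the phase of $\beta$ so that $\Gamma\to1$ at infinity.

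We use Theorem 3 of ref. 17. Suppose that polynomials $X(y)$ and $Y(y)$ have degrees at most $d$ and $d-1$, have the parities of $d$ and $d-1$, and satisfy $|X|^2+(1-y^2)|Y|^2=1$ on $[-1,1]$. Then some product of $d$ factors $e^{i\sigma_1\arccos y}$ and $d+1$ fixed rotations about the third axis has first row $(X,\,iY\sqrt{1-y^2})$.

Apply this with $y=\cos(\omega/2)$, $X=\alpha(2y^2-1)$ and $Y=2y\,\beta(2y^2-1)$. Conjugation by $\mathcal R_3(\psi+\pi)$ turns each factor into $\Sigma$ and leaves the fixed rotations unchanged. The resulting $W$ satisfies

$$W^\dagger|{\uparrow}\rangle\propto(\bar\alpha,\ ie^{i\psi}\bar\beta\sin\omega)^{\rm T}.$$

This gives the stated $\mathbf m$, with $\chi=\mathrm{Im}\log\Gamma$.

It remains to bound $\chi$. The function $\log\Gamma$ is analytic in the upper half-plane and is $O(1/\mu)$ at infinity. Its only boundary singularities are logarithmic ones at $\pm1$. It therefore lies in the Hardy space $H^2$, and $\chi$ is the Hilbert transform of

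$$h=\mathrm{Re}\log\Gamma=\tfrac12\log\left|\frac{1-G}{1+G}\right|.$$

For $|\mu|<1$, equation (17) gives

$$|h|=\mathrm{artanh}\,|G|\le|G|\left[1+\log\frac{4}{3(1-\mu^2)}\right].$$

Two applications of the Cauchy–Schwarz inequality, with equation (16), give

$$\int_{-1}^1|h|\,d\mu\le C\left(\int_{-1}^1\sqrt{1-\mu^2}\,G^2d\mu\right)^{1/2}=O(d^{-5/4}).$$

For $|\mu|>1$, equation (17) gives $|h|\le\tfrac12\log\{1+8/[d^2(|\mu|-1)]\}$. Hence

$$\int_{\mathbb R}\frac{|h|}{1+|\mu|}\,d\mu=O(d^{-5/4}).$$

Now split $h$ at $|\mu|=(1+\mu_0)/2$. The inner part is bounded by $C|G|$, so its squared $L^2$ norm is $O(d^{-3})$, and so is that of its Hilbert transform. The transform of the outer part is $O(d^{-5/4})$ uniformly on $[-\mu_0,\mu_0]$. Together with equation (16), this proves equation (18). ∎

**IV. Slowly Varying Rotations** — The next lemma shows that structure on a scale $\delta$ along the coordinate axes costs little more than $1/\delta$.

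**Lemma 2.** *Let $f$ be a smooth real function, depending on a small parameter $\delta$, such that*

$$|\partial^kf(u)|\le C_k\prod_{i=1}^3(\delta+|u_i|)^{-k_i}\tag{19}$$

*for every multi-index $k$, with $C_k$ independent of $\delta$. For any $\eta>0$ and $N$, the rotation $\mathcal R_a(f)$ can be produced to within $\delta^N$ on the cube $|u_i|\le1/\delta$ with impulse $O(\delta^{-1-\eta})$. The same holds for $e^{-i\mathbf f\cdot\boldsymbol\sigma/2}$ if each component of $\mathbf f$ obeys equation (19).*

*Proof.* We may take $a=3$, and we proceed in three steps.

*Functions of one phase.* Let $h(s)$ be real and $2\pi$-periodic, and analytic with $|\mathrm{Im}\,h|\le H$ in the strip $|\mathrm{Im}\,s|\le r\le1$. The Fourier coefficients of $e^{-ih/2}$ are at most $e^{H/2-r|k|}$. Truncation at order

$$n=O\big(r^{-1}[H+\log(1/r\epsilon)]\big)\tag{20}$$

thus leaves an error of at most $\epsilon$. Divide the truncated series by $1+\epsilon$ to obtain $X$ with $0\le1-|X|^2\le4\epsilon$. The Fejér–Riesz theorem supplies a trigonometric polynomial $Y$ of degree at most $n$ with $|X|^2+|Y|^2=1$. The SU(2) matrix with first column $(X,Y)^{\rm T}$ is within $O(\sqrt\epsilon)$ of $\mathcal R_3(h)$.

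By Theorem 2 of ref. 18, every SU(2)-valued trigonometric polynomial of degree $n$ in $s$ is a product of constant matrices and at most $2n$ factors $\mathcal R_3(s)$. So $2n$ uses of $\mathcal R_3(s)$ produce $\mathcal R_3(h(s))$ to within $O(\sqrt\epsilon)$.

*Logarithmic coordinates.* Define

$$s_i=\mathrm{arsinh}(\delta^{-2}\sin\delta u_i).$$

As a function of $\delta u_i$, this is periodic and analytic in the strip of half-width $\delta^2/2$, where its imaginary part is at most $\pi/2$ in modulus. For $|\kappa|\le\delta^{-\eta}$, the first step produces $\mathcal R_3(\kappa s_i)$, to any fixed power of $\delta$, from $O(\delta^{-2-\eta})$ pulses $\mathcal R_3(\delta u_i)$. The impulse is $O(\delta^{-1-\eta})$.

*Fourier synthesis.* For $|\delta u_i|\le3/2$ we have $u_i=\delta^{-1}\arcsin(\delta^2\sinh s_i)$. The chain rule gives $|d^ku_i/ds_i^k|\le C_k(\delta+|u_i|)$. By equation (19), all derivatives of $f$ with respect to $s=(s_1,s_2,s_3)$ are then bounded independently of $\delta$.

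This range of $s_i$ exceeds the range for $|\delta u_i|\le1$ by a margin bounded away from zero. Cut $f$ off smoothly within that margin. Since $|s_i|\le2\ell+O(1)$ with $\ell=\log(1/\delta)$, we can then extend it with period $2\pi\ell$ in each $s_i$.

Its Fourier coefficients are $O((1+|k|/\ell)^{-j})$ for every $j$. Keeping only $|k|\le\delta^{-\eta}$ therefore leaves an error smaller than any power of $\delta$. Thus $\mathcal R_3(f)$ is approximated by a product of $O(\delta^{-3\eta})$ rotations

$$\mathcal R_3\big(c_k\cos(k\cdot s/\ell+\phi_k)\big),\qquad c_k=O(1).$$

By the first step, each needs $O(\ell)$ uses of $\mathcal R_3(k\cdot s/\ell)=\prod_i\mathcal R_3(k_is_i/\ell)$, which the second step supplies. The total impulse is $O(\ell\,\delta^{-1-4\eta})$, and $\eta$ is arbitrary. Errors in a product of unitary matrices add, so a sufficiently high power of $\delta$ in each factor gives the required accuracy.

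Finally, write $e^{-i\mathbf f\cdot\boldsymbol\sigma/2}$ as a fixed power of a rotation close to the identity. That rotation equals $\mathcal R_1(g_1)\mathcal R_2(g_2)\mathcal R_3(g_3)$, where the $g_a$ are smooth functions of $\mathbf f$. They again obey equation (19). ∎

**V. Creation of the Monopole** — We take $Q>0$, since the reflection $u_2\to-u_2$ reverses its sign. Set $\delta=K^{-3/4}$ and $\xi=(u_1,u_2)/\delta$.

*Choice of pulse.* For equation (7), where $Q=1$, we use

$$\Sigma=\exp[-i(\xi_1\sigma_1+\xi_2\sigma_2)/2],$$

which costs $1/\delta$, and we call $\xi=0$ the centre. For equation (8) we use

$$\Sigma=\mathcal R_1(\xi_1/2)\,\mathcal R_2(\xi_2)\,\mathcal R_1(\xi_1/2)=\cos\tfrac{\xi_1}2\cos\tfrac{\xi_2}2-i\left(\sigma_1\sin\tfrac{\xi_1}2\cos\tfrac{\xi_2}2+\sigma_2\sin\tfrac{\xi_2}2\right),$$

which costs $2/\delta$. This pulse is periodic in $\xi_1$, and we take the $Q$ centres $\xi=(4\pi j,0)$, $j=0,\dots,Q-1$.

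In either case, $\Sigma=e^{-i\omega\sigma_\psi/2}$ on the unit disc about each centre. There $\omega\le1$, $\omega$ vanishes only at the centre, and $\psi$ winds once around it. The pair $(\mu,\psi)$, with $\mu=\cos\omega$, provides coordinates on the punctured disc, and

$$d^2\xi=[1+O(1-\mu)]\,d\mu\,d\psi.\tag{21}$$

For the two pulses, the Jacobian factor is $\omega/\sin\omega$ and $1/[\cos(\xi_1/2)\cos^2(\xi_2/2)]$ respectively, with $\xi$ measured from the centre. Let $W$ be the product in Lemma 1. Its inverse has the same cost, because $\Sigma^{-1}=\sigma_3\Sigma\sigma_3$.

*The sequence.* Fix three smooth functions, independent of $K$:

- A cutoff $0\le c(\xi)\le1$, equal to 1 within distance $1/2$ of a centre and to 0 beyond distance $3/4$ from every centre.
- A step $0\le g(t)\le\pi$, equal to 0 for $t\le0$ and to $\pi$ for $t\ge1$.
- An angle $\Phi(\xi)$, defined modulo $2\pi$ away from the centres, equal to $\psi$ on the unit discs and to $Q\varphi$ for $|\xi|\ge C_0$. It exists for large $C_0$ because the $Q$ unit windings add up to $Q$.

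We use equation (10) with

$$\vartheta=c(\xi)\,g(u_3/\delta),\qquad V=\exp[-i(1-c)\,\theta\,\sigma_{\Phi+\pi/2}/2].$$

The angle $\vartheta$ clearly obeys equation (19). On the support of $1-c$ we have $\rho=(u_1^2+u_2^2)^{1/2}\ge\delta/2$. There, each transverse derivative of $c$, $\theta$ or $e^{i\Phi}$ costs a factor $O(1/\rho)$, and each $u_3$ derivative of $\theta$ costs a factor $O(1/(\rho+|u_3|))$. The exponent of $V$ therefore also obeys equation (19).

By Lemma 2 with $\eta=1/6$, both $\mathcal R_3(\vartheta)$ and $V$ cost $O(K^{7/8})$. The remaining impulse allows an even degree

$$d=[1-o(1)]\,K\delta/2\qquad\text{or}\qquad d=[1-o(1)]\,K\delta/4\tag{22}$$

for the first and second pulse, respectively. In both cases $d\to\infty$.

We take $N\ge2$ in Lemma 2 and make the alternation errors in equation (11) equally small. The region outside the cube holds a fraction $O(\delta^3)$ of the atoms. These effects change $\sqrt\varepsilon$ by $O(\delta^{3/2})$, so it suffices to analyse equation (10) as written.

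*The error.* Where $c=0$, we have $U=V$. On the discs,

$$W^\dagger\mathcal R_3(\vartheta)W=e^{-i\vartheta\,\mathbf m\cdot\boldsymbol\sigma/2}.$$

Let $\mathbf S_0$ be the spin that would result if $\mathbf m$ were replaced by the horizontal unit vector $\mathbf m_0$ of azimuth $\psi+\pi/2$. The two rotations would then share an axis. Hence $\mathbf S_0$ has polar angle $cg+(1-c)\theta$ and azimuth $\Phi$.

For $|\xi|\ge C_0$, $\mathbf S_0=\mathbf n$. For $|\xi|<C_0$, both $|g-\theta|$ and $\sin\theta$ are at most $C\delta/(\delta+|u_3|)$, and so is $|\mathbf S_0-\mathbf n|$. Therefore

$$\int w\,|\mathbf S_0-\mathbf n|^2d^3u=O(\delta^3).\tag{23}$$

The true spin $\mathbf S$ differs from $\mathbf S_0$ only where $c>0$ and $u_3>0$. We divide this set into three parts and estimate their contributions to $\tfrac14\int w|\mathbf S-\mathbf S_0|^2d^3u$.

(a) The part with $u_3<\delta$ has volume $O(\delta^3)$.

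(b) Where $u_3\ge\delta$ and $0<c<1$, the variable $\mu$ stays in a compact subset of $(-1,1)$, and

$$\tfrac12|\mathbf S-\mathbf S_0|\le|\mathbf m-\mathbf m_0|\le\sqrt2\,|G|+|\chi|.$$

By equations (18) and (21), the contribution is $O(\delta^2d^{-5/2})$.

(c) Where $u_3\ge\delta$ and $c=1$, we have $V=1$ and $\vartheta=\pi$. Then $\mathbf S_0=-\mathbf e_3$ and $\mathbf S=2m_3\mathbf m-\mathbf e_3$, so that $\tfrac14|\mathbf S-\mathbf S_0|^2=G^2$. Also, $\int_0^\infty w(\delta\xi,u_3)\,du_3\to L$ uniformly for bounded $\xi$. By equations (16) and (21), the $Q$ cores contribute at most

$$Q\,[L+o(1)]\,2\pi\delta^2\int_0^1[1+O(1-\mu)]\,G^2d\mu=[4\pi QL+o(1)]\,\frac{\delta^2}{d^2}.$$

Since $\delta^3=K^{-9/4}$ and $\delta/d$ is of order $1/K$, every term except (c) is $o(K^{-2})$. The triangle inequality in $L^2(w\,d^3u)$ gives

$$\varepsilon\le[4\pi QL+o(1)]\,\delta^2/d^2.$$

Substituting equation (22) yields $16\pi L/K^2$ for the first pulse and $64\pi QL/K^2$ for the second. With Sections I and II, this proves equations (7) and (8).

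*The synthetic field.* For $|\xi|\ge C_0$, equation (10) gives $U|{\uparrow}\rangle=\nu$ exactly, including the phase. Within the cube, the spinor actually produced therefore differs from $\nu$ by $O(\delta^N)$.

Both spinors have second derivatives of size $O(K^2)$ there, by equation (12) and because $\rho\ge C_0\delta$. Taylor's formula with step $\delta^{N/2}/K$ shows that their first derivatives differ by $O(K\delta^{N/2})$ on bounded regions with $|\xi|\ge C_0+1$. The superfluid velocity and $\mathbf B^*$ depend only on the spinor and its first derivatives. As $N$ is arbitrary, the last statement of the theorem follows. ∎
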